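\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\op}{\operatorname}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Norm equations for arbitrary cubic extensions]{Unirationality of norm equations for arbitrary cubic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/k$ be a cubic extension of a field of characteristic 0, and let $\cS_{f}$ be the threefold $N_{K/k}(x)=f(t)$, where $f\in k[t]$. Assume that $\cS_{f}$ has a $k$-rational point with $f(t)\neq 0$. For pure cubic extensions, Ulas proved that $\cS_{f}$ is $k$-unirational when $\deg f=4$, and for most $f$ of degree 5 or 6. We prove unirationality for every cubic extension whenever the order of $f$ is divisible by 3 at all but at most five points of the projective line. This covers all polynomials of degree at most 4, all polynomials of degree 5 or 6 with a multiple root, and polynomials of any degree with at most four distinct roots. For every cubic extension we also treat two families with six such points. One of them consists of the products of two rational or conjugate cubics, for which it is enough that the given point avoid at most twelve explicit fibres. The general sextic remains open.
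\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $k$ be a field of characteristic 0, let $K/k$ be a finite extension, and let $f\in k[t]$ be non-zero. Writing $x\in K$ in a basis of $K/k$, we regard
\begin{equation}\label{main}
\cS_{f}:\quad N_{K/k}(x)=f(t)
\end{equation}
as an affine hypersurface over $k$. Following \cite{Ulas}, we call a point of $\cS_{f}$ {\it non-trivial} if $f(t)\neq 0$ at this point. Our subject is the question whether one non-trivial $k$-rational point forces $\cS_{f}$ to be $k$-unirational. If it does, then the $k$-rational points are Zariski dense.

For $[K:k]=2$ the answer is positive when $\deg f\leq 4$, by the work of Colliot-Th\'{e}l\`{e}ne, Sansuc and Swinnerton-Dyer on Ch\^{a}telet surfaces \cite{CTSSD}. Mestre \cite{Mes} gave a construction which reaches degree 8. Over local fields the question is answered by a general theorem of Koll\'{a}r \cite{Kol1}. Descent and analytic methods give precise information on the rational points when $k=\mathbb{Q}$ and $f$ is quadratic or splits into linear factors \cite{HS, BHB, DSW, BM}, but they do not produce parametric solutions.

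From now on $[K:k]=3$. If $\deg f\leq 3$, then $\cS_{f}$ is a cubic hypersurface and the answer is again positive; see \cite{CSal, Kol2}. If $K/k$ is cyclic and $f$ is a separable sextic, then $\cS_{f}$ is an affine model of a Ch\^{a}telet threefold in the sense of V\'{a}rilly-Alvarado and Viray. They asked whether such a variety over a number field is unirational once it has a rational point, possibly under a condition on the factorization of $f$ \cite[Problem 6.2]{VV}.

The strongest results known to us for $\deg f\geq 4$ over a general field are due to Ulas \cite{Ulas}. His main theorem \cite[Theorem 2.1]{Ulas} concerns {\it pure} extensions $K=k(\sqrt[3]{b})$. It gives unirationality for $\deg f\leq 6$ outside an explicit exceptional family, and for $\deg f=4$ he removes the exception \cite[Corollary 2.2]{Ulas}. For other cubic extensions he treats the polynomials $t^6+a_{4}t^4+a_{1}t+a_{0}$ with $a_{1}a_{4}\neq 0$ \cite[Theorem 3.1]{Ulas}. Purity is a strong restriction, since it forces the discriminant of $K/k$ to be $-3$ times a square. Over $\mathbb{Q}$ it excludes every totally real cubic field, and hence every cyclic one.

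All our results hold for an arbitrary cubic extension. Let $r(f)$ be the number of points of $\mathbb{P}^{1}(\bar{k})$ at which the order of $f$ is not divisible by 3. In Section \ref{sec2} we prove our main result, Theorem \ref{five}: if $r(f)\leq 5$ and $\cS_{f}$ has a non-trivial $k$-rational point, then $\cS_{f}$ is $k$-unirational. There is no exceptional family. In particular, the purity hypothesis can be dropped from the theorem of Ulas on quartics.

Section \ref{sec3} concerns the case $r(f)=6$. If $f$ is a separable product of two rational or conjugate cubics, then one non-trivial point outside at most twelve fibres implies unirationality (Theorem \ref{twocubics}). The same holds for the product of a quadratic and a cubic. Up to these fibres, this answers the question of V\'{a}rilly-Alvarado and Viray for threefolds with this factorization. We also prove unirationality for $f=t^6+c_{2}t^4+c_{3}t^3+c_{4}t^2+c_{5}t+c_{6}$ when $c_{2}^2-4c_{4}$ lies in the square class of the discriminant of $K/k$ and $2c_{5}\neq c_{2}c_{3}$ (Theorem \ref{sextic}). We do not settle the case of an arbitrary separable polynomial of degree 5 or 6.

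The idea of substituting polynomials for the unknowns until a linear equation in $t$ is left comes from Mestre and Ulas. Ulas finds $x(t)$ for which $N_{K/k}(x(t))-f(t)$ is itself linear. We instead write $f=g^2-pn^2$ and approximate $g+nz$ by a norm on the conic $z^2=p(t)$. The difference $N_{K/k}(x(t))-f(t)$ is then a quartic, but it has a known linear factor. Our coefficients are chosen so that a quadratic condition becomes linear. Geometrically, this uses a line lying on a quadric and tangent to a cubic, as in the classical construction of Enriques for the intersection of a quadric and a cubic (see \cite{IP}).

\section{The equation $N_{K/k}(x)=f(t)$ with an arbitrary cubic extension and $r(f)\leq 5$}\label{sec2}

Let $\Delta\in k^{*}$ be the discriminant of $K/k$, which is defined up to squares. We write $N$ for $N_{K/k}$, and also for its extension to polynomials and rational functions with coefficients in $K$. Let $u$ be a variable. We say that $f\in k(t)^{*}$ is {\it admissible} if there is $\phi\in k(u)\setminus k$ with $f(\phi)\in N(K(u)^{*})$. Admissibility is preserved by fractional linear changes of $t$ defined over $k$, by passing to $1/f$, and by multiplying $f$ by an element of $N(K^{*})$ or by a cube in $k(t)^{*}$.

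The following criterion is also used in \cite{Ulas}. We include a direct proof.

\begin{lem}\label{criterion}
If $f\in k[t]$ is admissible, then $\cS_{f}$ is $k$-unirational.
\end{lem}
\begin{proof}
Let $f(\phi(u))=N(x(u))$. For $w$ in the three-dimensional affine space attached to $K$, consider the rational map
\begin{equation*}
(u,w)\longmapsto \left(\frac{x(u)w^{3}}{N(w)},\;\phi(u)\right)\in\cS_{f},
\end{equation*}
which is defined over $k$. Over $\bar{k}$, the variety $\cS_{f}$ is the irreducible threefold $x_{1}x_{2}x_{3}=f(t)$. Every element of $(\bar{k}^{*})^{3}$ of norm 1 is the cube of an element of norm 1. Hence the image contains the whole fibre over $\phi(u_{0})$ for all but finitely many $u_{0}\in\bar{k}$. As $\phi$ is not constant, the map is dominant.
\end{proof}

We now fix notation for the rest of the paper. Choose a basis $y',y''$ of the space of elements of trace zero in $K$, and put $y=y'+uy''\in K(u)$. Let $\Omega\subset\bar{k}$ be the Galois closure of $K/k$, and let $y_{1}=y,y_{2},y_{3}\in\Omega(u)$ be the conjugates of $y$. Indices are taken modulo 3, and all sums run over $i=1,2,3$. Put
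\begin{equation*}
s=y_{1}y_{2}+y_{2}y_{3}+y_{3}y_{1},\quad q=y_{1}y_{2}y_{3},\quad d_{i}=y_{i+1}-y_{i-1},\quad D=d_{1}d_{2}d_{3}.
\end{equation*}
Since $\sum y_{i}=0$, we have $y_{i\pm 1}=(-y_{i}\pm d_{i})/2$, $y_{i}^3=q-sy_{i}$ and $d_{i}^2=-3y_{i}^2-4s$. These relations and direct expansion give
\begin{equation}\label{sums}
\begin{gathered}
\sum y_{i}^2=-2s,\qquad \sum y_{i}^3=3q,\qquad \sum y_{i}^4=2s^2,\\
\sum d_{i}=\sum y_{i}d_{i}=\sum y_{i}^3d_{i}=\sum y_{i}d_{i}^3=0,\\
\sum y_{i}^2d_{i}=-D,\qquad \sum y_{i}^4d_{i}=sD,\\
\sum d_{i}^2=-6s,\qquad \sum y_{i}d_{i}^2=-9q,\qquad \sum y_{i}^2d_{i}^2=2s^2.
\end{gathered}
\end{equation}

Over $\bar{k}$, the map $u\mapsto (y_{1}:y_{2}:y_{3})$ is an isomorphism of $\mathbb{P}^{1}$ onto the line $\sum y_{i}=0$. Thus $v=y_{2}/y_{1}$ generates $\bar{k}(u)$. To study the poles of a function which is homogeneous of degree 0 in the $y_{i}$, we may therefore take
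\begin{equation}\label{chart}
\begin{gathered}
(y_{1},y_{2},y_{3})=(1,v,-1-v),\qquad s=-(1+v+v^2),\\
q=-v(1+v),\qquad D=(v-1)(v+2)(2v+1).
\end{gathered}
\end{equation}

Our main tool is the following identity.

\begin{prop}\label{key}
Let $g\in k[t]$ be a monic cubic, let $p\in k[t]$ be a quadratic with leading coefficient in $\Delta k^{*2}$, and let $n\in k[t]$. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $\deg n=1$ and $p$ is separable;
\item[(b)] $n=1$, and the derivatives $g''$ and $p'$ have no common root.
\end{enumerate}
Then there are $\xi\in K(u)[t,z]$, $\lambda\in k(u)^{*}$ and $\phi\in k(u)\setminus k$ such that
\begin{equation}\label{congruence}
N(\xi)\equiv g(t)+n(t)z+\lambda(\phi-t) \pmod{z^2-p(t)}.
\end{equation}
In particular, $g^2-pn^2$ is admissible.
\end{prop}
\begin{proof}
After a translation of $t$ we can write
\begin{equation*}
p=\eps^2(t^2-4\rho),\qquad g=t^3+g_{2}t^2+g_{1}t+g_{0},\qquad n=n_{1}t+n_{0},
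\end{equation*}
with $\rho\in k$ and $\eps\in k^{*}\sqrt{\Delta}\subset\Omega$. In case (a) we have $n_{1}\rho\neq 0$. In case (b) we have $n_{1}=0$, $n_{0}=1$ and $g_{2}\neq 0$. Put $U=(t+z/\eps)/2$ and $V=(t-z/\eps)/2$. Then
\begin{equation*}
U+V=t,\qquad \eps(U-V)=z,\qquad UV\equiv\rho \pmod{z^2-p}.
\end{equation*}
We define
\begin{equation}\label{xi}
\xi_{i}=y_{i}\left(\frac{U}{y_{i+1}}+\frac{V}{y_{i-1}}+\eta_{i}\right),\qquad \eta_{i}=\mu+ay_{i}+bd_{i},
\end{equation}
where
\begin{equation}\label{mu}
a=\frac{g_{2}}{s},\qquad b=-\frac{\eps n_{1}}{3s},\qquad
\mu=\frac{s}{q}\cdot\frac{\eps\left(2n_{0}-\frac{4}{3}g_{2}n_{1}\right)q-\rho D}{3\eps n_{1}q-g_{2}D}.
\end{equation}
The last denominator is non-zero, because $(n_{1},g_{2})\neq(0,0)$ and $q,D$ are linearly independent over $\bar{k}$.

We first check the field of definition. View $\op{Gal}(\Omega/k)$ as a group of permutations of the indices. An even permutation preserves their cyclic order and fixes $\eps,D,U,V$. An odd permutation reverses the cyclic order, changes the signs of $\eps$ and $D$, and interchanges $U$ and $V$. In either case the permutation $\sigma$ fixes $a$ and $\mu$ and sends $bd_{i}$ to $bd_{\sigma(i)}$. Hence $\sigma(\xi_{i})=\xi_{\sigma(i)}$. It follows that $\xi=\xi_{1}$ lies in $K(u)[t,z]$ and that $N(\xi)=\xi_{1}\xi_{2}\xi_{3}$.

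Expanding this product, we find
\begin{equation*}
\begin{split}
N(\xi)={}&U^3+V^3+UV(E_{+}U+E_{-}V+E_{0})\\
&+B_{+}U^2+B_{-}V^2+C_{+}U+C_{-}V+q\eta_{1}\eta_{2}\eta_{3},
\end{split}
\end{equation*}
where
\begin{align*}
E_{\pm}&=\frac{1}{q}\sum y_{i}^2y_{i\mp1}, & E_{0}&=\sum\eta_{i}\left(y_{i}+\frac{q}{y_{i}^2}\right),\\
B_{\pm}&=\sum\eta_{i}y_{i\pm1}, & C_{\pm}&=\sum\eta_{i+1}\eta_{i-1}y_{i}y_{i\mp1}.
\end{align*}
By (\ref{sums}),
\begin{equation*}
E_{+}+E_{-}=-3,\qquad E_{+}-E_{-}=\frac{D}{q},\qquad B_{\pm}=s(a\mp3b)=g_{2}\pm\eps n_{1}.
\end{equation*}
The three elements $ay_{i}+bd_{i}$ have sum zero, and their second elementary symmetric function is $s(a^2+3b^2)$. Therefore
\begin{equation*}
\eta_{i+1}\eta_{i-1}=\mu^2-\mu(ay_{i}+bd_{i})+(ay_{i}+bd_{i})^2+s(a^2+3b^2).
\end{equation*}
Using (\ref{sums}) once more, we obtain
\begin{align*}
C_{+}+C_{-}&=-\sum\eta_{i+1}\eta_{i-1}y_{i}^2=2s\mu^2+(3aq-bD)\mu+4b^2s^2,\\
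C_{+}-C_{-}&=-\sum\eta_{i+1}\eta_{i-1}y_{i}d_{i}=-(aD+9bq)\mu-4abs^2.
\end{align*}
The essential point is that the second expression is linear in $\mu$. The value of $\mu$ in (\ref{mu}) is the solution of
\begin{equation*}
C_{+}-C_{-}+\rho(E_{+}-E_{-})=2\eps n_{0}.
\end{equation*}
Modulo $z^2-p$ we have $U^3+V^3\equiv t^3-3\rho t$ and $U^2+V^2\equiv t^2-2\rho$. Also $\eps(U^2-V^2)=tz$. Consequently
\begin{equation*}
N(\xi)\equiv g+nz+\ell_{1}t+\ell_{0}\pmod{z^2-p},
\end{equation*}
with
\begin{equation}\label{ell}
\begin{aligned}
\ell_{1}&=s\mu^2+\tfrac{1}{2}(3aq-bD)\mu+2b^2s^2-\tfrac{9}{2}\rho-g_{1},\\
\ell_{0}&=q\eta_{1}\eta_{2}\eta_{3}+\rho E_{0}-2\rho g_{2}-g_{0}.
\end{aligned}
\end{equation}
Both functions lie in $k(u)$, since $N(\xi)$ and its remainder modulo $z^2-p$ have coefficients in $k(u)$. Both are homogeneous of degree 0 in the $y_{i}$, so we can examine them by means of (\ref{chart}).

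We claim that $\ell_{1}\neq0$. Consider the point $v=0$ in case (a), and the point $v=1$ in case (b). At this point $s\neq0$, so $a$ and $b$ are regular, while $\mu$ has a pole by (\ref{mu}). The term $s\mu^2$ in (\ref{ell}) has a pole of higher order than all the other terms of $\ell_{1}$. This proves the claim.

Put $\lambda=-\ell_{1}$ and $\phi=-\ell_{0}/\ell_{1}$, so that (\ref{congruence}) holds. We show that $\phi$ is not constant. Let $\omega$ be a primitive cube root of unity and put $\iota=\omega-\omega^2$, so that $\iota^2=-3$. Since $(n_{1},g_{2})\neq(0,0)$, we can choose $\omega$ so that $\kappa=\eps n_{1}+\iota g_{2}\neq0$. At $v=\omega$ the function $s$ has a simple zero, and
\begin{equation*}
q=1,\qquad d_{i}=\iota y_{i},\qquad D=-3\iota,\qquad 3\eps n_{1}q-g_{2}D=3\kappa .
\end{equation*}
Thus $\mu/s$ is regular at $v=\omega$, and hence so is $\ell_{1}$. On the other hand, $s\eta_{i}$ takes the non-zero value $\kappa y_{i}/\iota$ there. So each $\eta_{i}$ has a simple pole, and $\ell_{0}$ has a pole of order 3. Therefore $\phi$ has a pole at $v=\omega$ and is not constant.

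Finally, $\xi(t,z)\xi(t,-z)$ is congruent modulo $z^2-p$ to a polynomial $x(t)\in K(u)[t]$. By (\ref{congruence}),
\begin{equation}\label{normx}
N(x(t))=\bigl(g(t)+\lambda(\phi-t)\bigr)^2-p(t)n(t)^2 .
\end{equation}
Taking $t=\phi$ shows that $g^2-pn^2$ is admissible.
\end{proof}

The only arithmetic condition in Proposition \ref{key} concerns the leading coefficient of $p$. When $r(f)\leq5$, this coefficient is at our disposal.

\begin{thm}\label{five}
Let $k$ be a field of characteristic 0, let $K/k$ be any cubic extension, and let $f\in k[t]$ be a non-zero polynomial with $r(f)\leq5$. If $\cS_{f}$ has a non-trivial $k$-rational point, then $\cS_{f}$ is $k$-unirational.
\end{thm}
\begin{proof}
Let $t_{0}$ be the $t$-coordinate of the given point, so that $f(t_{0})\in N(K^{*})$. The rational function $f(t_{0}+1/t)/f(t_{0})$ takes the value 1 at infinity. We can therefore write
\begin{equation*}
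\frac{f(t_{0}+1/t)}{f(t_{0})}=R(t)^3\,\frac{F_{1}(t)}{F_{2}(t)},
\end{equation*}
where $R\in k(t)^{*}$ and $F_{1},F_{2}\in k[t]$ are monic, separable and coprime. Moreover,
\begin{equation*}
\deg F_{1}\equiv\deg F_{2}\pmod 3,\qquad \deg F_{1}+\deg F_{2}=r(f)\leq5 .
\end{equation*}
By Lemma \ref{criterion}, it suffices to prove that $F_{1}/F_{2}$ is admissible. Passing to the inverse if necessary, we may assume that $(\deg F_{1},\deg F_{2})$ is one of
\begin{equation*}
(0,0),\quad(1,1),\quad(2,2),\quad(3,0),\quad(4,1).
\end{equation*}
In the last case put $F=F_{1}$ and write $F_{2}=t-c$. In the other cases let $F\in k[t]$ be any monic quartic divisible by $F_{1}F_{2}$, and let $c=0$.

Write $F=h_{0}^2-(e_{1}t+e_{0})$, where $h_{0}=t^2+h_{1}t+h_{2}\in k[t]$. For $e\in k^{*}$ put
\begin{equation*}
h=h_{0}+e,\qquad p=h^2-F=2eh_{0}+e^2+e_{1}t+e_{0}.
\end{equation*}
The polynomial $p$ has leading coefficient $2e$. Its discriminant is
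\begin{equation*}
(2eh_{1}+e_{1})^2-8e(2eh_{2}+e^2+e_{0}),
\end{equation*}
which has degree 3 in $e$. Since $k$ is infinite, we can choose $e$ such that $2e\in\Delta k^{*2}$ and $p$ is separable. Proposition \ref{key}(a), applied with $n=t-c$ and $g=(t-c)h$, gives $\xi$, $\lambda$ and a non-constant $\phi$ with
\begin{equation}\label{fivecong}
N(\xi(t,z))\equiv(t-c)(h(t)+z)+\lambda(\phi-t)\pmod{z^2-p(t)}.
\end{equation}
We claim that
\begin{equation}\label{factors}
\lambda^{\deg Q}Q(\phi)\in N(K(u)^{*})
\end{equation}
whenever $Q\in k[t]$ is a monic divisor of $F$, and also for $Q=t-c$. The left-hand side is non-zero because $\phi$ is not constant.

Substitute $z=-h(t)$ in (\ref{fivecong}). Since $h^2-p=F$, the polynomial $\psi(t)=\xi(t,-h(t))\in K(u)[t]$ satisfies
\begin{equation*}
N(\psi(t))\equiv\lambda(\phi-t)\pmod{F(t)}.
\end{equation*}
If $Q$ is a monic divisor of $F$, taking the product over its roots gives
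\begin{equation*}
N\bigl(\op{Res}_{t}(Q,\psi)\bigr)=\lambda^{\deg Q}Q(\phi).
\end{equation*}
Next, put $t=c$ in (\ref{normx}). As $g(c)=n(c)=0$, the square of $\lambda(\phi-c)$ is a norm. Its cube is a norm as well, and hence so is $\lambda(\phi-c)$. This proves the claim.

In every case (\ref{factors}) applies to both $F_{1}$ and $F_{2}$. Since $\lambda^{\deg F_{1}-\deg F_{2}}$ is a cube, $F_{1}(\phi)/F_{2}(\phi)$ is a norm, as required.
\end{proof}

\begin{cor}\label{quartic}
Let $K/k$ be any cubic extension in characteristic 0. Suppose that $f\in k[t]$ satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] $\deg f\leq4$;
\item[(ii)] $\deg f\in\{5,6\}$ and $f$ has a multiple root;
\item[(iii)] $f$ has at most four distinct roots in $\bar{k}$;
\item[(iv)] $f$ has five distinct roots in $\bar{k}$ and $3\mid\deg f$.
\end{enumerate}
If $\cS_{f}$ has a non-trivial $k$-rational point, then $\cS_{f}$ is $k$-unirational. In particular, $\cS_{f}(k)$ is Zariski dense, and $f(t)$ is a norm from $K$ for infinitely many $t\in k$.
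\end{cor}
\begin{proof}
Only the roots of $f$ and the point at infinity can contribute to $r(f)$, and the latter contributes only if $3\nmid\deg f$. So $r(f)\leq5$ in each case.
\end{proof}

\begin{rem}
Purity enters the construction of \cite{Ulas} through an element $\alpha\neq0$ of $K$ with $\op{Tr}(\alpha)=\op{Tr}(\alpha^2)=0$, which turns a quadratic equation for the coefficients into a linear one. Such an element satisfies $\alpha^3\in k$, so it exists only in a pure extension. In our proof the corresponding role is played by the identity $\sum y_{i}d_{i}=0$, which holds for every $y$.
\end{rem}

\section{The equation $N_{K/k}(x)=f(t)$ with an arbitrary cubic extension and $r(f)=6$}\label{sec3}

Separable polynomials of degree 5 or 6 have $r(f)=6$. We first consider the situation in which the six points split into two triples. For polynomials $G_{1},G_{2}$ of degree at most 3, put $H_{j}=3G_{j}G_{j}''-2(G_{j}')^2$ and
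\begin{equation*}
W=(G_{1}'G_{2}-G_{1}G_{2}')\,(H_{1}G_{2}^2-H_{2}G_{1}^2).
\end{equation*}
We have $\deg H_{j}\leq2$, and the two factors of $W$ have degrees at most 4 and 8. At a root of $G_{1}$ we have $W=-2(G_{1}'G_{2})^3$. Hence, if $G_{1}$ is not constant and $G_{1}G_{2}$ is separable, then $W$ is a non-zero polynomial of degree at most 12.

\begin{thm}\label{twocubics}
Let $K/k$ be any cubic extension in characteristic 0. Let $G_{1},G_{2}\in\bar{k}[t]$ be monic polynomials of degree 2 or 3 with $G_{1}G_{2}$ separable, and let $c\in k^{*}$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $G_{1},G_{2}\in k[t]$, and $f=cG_{1}G_{2}$ or $f=cG_{1}G_{2}^2$;
\item[(ii)] $G_{1},G_{2}$ are conjugate over a quadratic extension of $k$, and $f=cG_{1}G_{2}$.
\end{enumerate}
If $\cS_{f}$ has a non-trivial $k$-rational point $(x_{0},t_{0})$ with $W(t_{0})\neq0$, then $\cS_{f}$ is $k$-unirational.
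\end{thm}
\begin{proof}
For $j=1,2$ put
\begin{equation*}
P_{j}(t)=\frac{t^3G_{j}(t_{0}+1/t)}{G_{j}(t_{0})}=t^3+a_{j}t^2+b_{j}t+e_{j}.
\end{equation*}
Up to a cube, $f(t_{0}+1/t)/f(t_{0})$ equals $P_{1}P_{2}$ or $P_{1}P_{2}^2$. It is therefore enough to prove that this product is admissible.

By Taylor's formula, $a_{j}$ and $3b_{j}-a_{j}^2$ are the values at $t_{0}$ of $G_{j}'/G_{j}$ and $H_{j}/(2G_{j}^2)$. Thus $W(t_{0})\neq0$ means that
\begin{equation*}
a_{1}\neq a_{2},\qquad 3b_{1}-a_{1}^2\neq3b_{2}-a_{2}^2 .
\end{equation*}
Both conditions are invariant under translations of $t$, so we may assume that $a_{1}+a_{2}=0$. We can then write
\begin{equation*}
P_{1}=g+\eps m,\quad P_{2}=g-\eps m,\quad g=t^3+g_{1}t+g_{0},\quad m=t^2+m_{1}t+m_{0},
\end{equation*}
where $g,m\in k[t]$, $\delta=\eps^2\in k^{*}$ and $m_{1}\neq0$. In case (i) we have $\eps\in k$.

With the notation of Section \ref{sec2}, put $T=t+2m_{1}$ and
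\begin{equation*}
\alpha_{i}=T+\mu y_{i}+\nu y_{i}^2,\qquad \beta_{i}=\frac{y_{i}^2}{3y_{i}^2+s}=-\frac{y_{i}^2d_{i}}{D},
\end{equation*}
where now
\begin{equation*}
\nu=\frac{3m_{1}}{s},\qquad \mu=-\frac{s}{3m_{1}q}\left(m_{0}+2m_{1}^2+\frac{\delta q^2}{D^2}\right).
\end{equation*}
Since $\mu,\nu\in k(u)$, the $\alpha_{i}$ and the $\beta_{i}$ are the conjugates of elements $\alpha\in K(u)[t]$ and $\beta\in K(u)$. We have
\begin{equation}\label{split}
\prod_{i=1}^{3}(\alpha_{i}\pm\eps\beta_{i})=A\pm\eps B,
\end{equation}
with
\begin{equation*}
A=N(\alpha)+\delta\sum\alpha_{i}\beta_{i+1}\beta_{i-1},\qquad B=\sum\beta_{i}\alpha_{i+1}\alpha_{i-1}+\delta N(\beta).
\end{equation*}
Both $A$ and $B$ lie in $k(u)[t]$.

We first compute $B$. We have $N(\beta)=-q^2/D^2$ and
\begin{equation*}
\alpha_{i+1}\alpha_{i-1}=T^2-T\mu y_{i}-T\nu(2s+y_{i}^2)+\frac{\mu^2q}{y_{i}}-\mu\nu q+\frac{\nu^2q^2}{y_{i}^2}.
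\end{equation*}
By (\ref{sums}), the sums $\sum\beta_{i}y_{i}^{j}$ for $j=-2,-1,0,1,2$ are $0,0,1,0,-s$, respectively. Hence
\begin{equation*}
B=T^2-s\nu T-q\mu\nu-\frac{\delta q^2}{D^2}=(t+2m_{1})(t-m_{1})+m_{0}+2m_{1}^2=m .
\end{equation*}

Next, $\sum\alpha_{i}=3T-2s\nu=3t$. So $A$ is a monic cubic without a term in $t^2$, and $A=g+\ell_{1}t+\ell_{0}$ with $\ell_{0},\ell_{1}\in k(u)$. These two functions are homogeneous of degree 0 in the $y_{i}$. We examine them at the point $v=1$ of (\ref{chart}), where $D$ has a simple zero and $sq\neq0$. There $\nu$ is regular, $\mu$ has a double pole, and each $\beta_{i}$ has at most a simple pole. It follows that
\begin{equation*}
\ell_{1}=s\mu^2+O(D^{-2}),\qquad \ell_{0}=q\mu^3+O(D^{-4}).
\end{equation*}
So $\ell_{1}$ and $\ell_{0}$ have poles of orders exactly 4 and 6. In particular, $\phi=-\ell_{0}/\ell_{1}$ is well defined and not constant.

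At $t=\phi$ the two expressions $A\pm\eps B$ in (\ref{split}) become $P_{1}(\phi)$ and $P_{2}(\phi)$. In case (i), each of them is therefore a norm from $K(u)$. In case (ii), multiplying them gives
\begin{equation*}
P_{1}(\phi)P_{2}(\phi)=N\bigl(\alpha(\phi)^2-\delta\beta^2\bigr).
\end{equation*}
In both cases $f$ is admissible, and Lemma \ref{criterion} completes the proof.
\end{proof}

\begin{cor}\label{equivalence}
For $K/k$ and $f$ as in Theorem \ref{twocubics}, the following are equivalent:
\begin{enumerate}
\item[(i)] $\cS_{f}$ is $k$-unirational;
\item[(ii)] $\cS_{f}(k)$ is Zariski dense;
\item[(iii)] $f(t_{0})\in N(K^{*})$ for at least 13 values $t_{0}\in k$.
\end{enumerate}
\end{cor}
\begin{proof}
Since $k$ is infinite, (i) implies (ii), and clearly (ii) implies (iii). The polynomial $W$ has at most 12 roots, so (iii) implies (i) by Theorem \ref{twocubics}.
\end{proof}

Our last result requires no factorization. If $\deg f\leq6$ and $f(t_{0})\in N(K^{*})$, then $t^6f(t_{0}+1/t)/f(t_{0})$ is a monic sextic, and it is admissible if and only if $f$ is. After a translation we arrive at the normal form
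\begin{equation}\label{normalform}
f=t^6+c_{2}t^4+c_{3}t^3+c_{4}t^2+c_{5}t+c_{6}.
\end{equation}

\begin{thm}\label{sextic}
Let $K/k$ be any cubic extension in characteristic 0, with discriminant $\Delta$, and let $f\in k[t]$ be given by {\rm (\ref{normalform})}. If $\Delta(c_{2}^2-4c_{4})$ is a non-zero square in $k$ and $2c_{5}\neq c_{2}c_{3}$, then $f$ is admissible and $\cS_{f}$ is $k$-unirational.
\end{thm}
\begin{proof}
We have $f=g^2-p$, where
\begin{equation*}
g=t^3+\frac{c_{2}}{2}t+\frac{c_{3}}{2},\qquad p=\frac{c_{2}^2-4c_{4}}{4}t^2+\frac{c_{2}c_{3}-2c_{5}}{2}t+\frac{c_{3}^2-4c_{6}}{4}.
\end{equation*}
The leading coefficient of $p$ lies in $\Delta k^{*2}$. The only root of $g''$ is 0, and $p'(0)\neq0$. The result follows from Proposition \ref{key}(b) and Lemma \ref{criterion}.
\end{proof}

For each fixed $K/k$, the sextics covered by Theorem \ref{sextic} are Zariski dense in the space of polynomials (\ref{normalform}). If $K/k$ is cyclic, the first hypothesis says that $c_{2}^2-4c_{4}$ is a non-zero square.

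\begin{rem}
We have not been able to replace 5 by 6 in Theorem \ref{five}. Its proof uses the fact that a monic quartic can be written as $h^2-p$, with $h$ monic and $\deg p\leq2$, in a one-parameter family of ways. A monic sextic has only one such representation, and this is the source of the square condition in Theorem \ref{sextic}.

Our results also leave open the separable polynomials $t^6+c_{3}t^3+c_{6}$, which belong to the exceptional family of \cite[Theorem 2.1]{Ulas}. They are products of two rational or conjugate cubics, but the known point lies in one of the fibres excluded in Theorem \ref{twocubics}. In particular, \cite[Question 2.4 and Conjecture 2.7]{Ulas} are not settled here. A positive answer to the following question would settle both.
\end{rem}

\begin{ques}
Let $K/k$ be a cubic extension in characteristic 0, and let $f\in k[t]$ satisfy $r(f)=6$. Does one non-trivial $k$-rational point on $\cS_{f}$ always imply that $\cS_{f}$ is $k$-unirational?
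\end{ques}

\end{document}
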